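\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}

\title{Three kissing configurations from short codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elementary proof is given of Ganzhinov's lower bounds 510, 592 and 1932 for
the kissing numbers in dimensions 10, 11 and 14. The first two come from a
quaternary code of length 5 and its dual, and the third from the cyclic shifts
of one vector of length 7. The proof is self-contained and uses no
representation theory or machine computation.
\end{abstract}

\maketitle

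\section{Introduction}

The kissing number $\tau_d$ is the largest number of nonoverlapping unit balls
in $\R^d$ that can touch one further unit ball. Its classical lower bounds come
from lattices and error-correcting codes \cite{CS,EZ,LS}. The main concrete
result of Ganzhinov's work on highly symmetric line systems \cite{G} is that
\begin{equation}\label{eq:main}
\tau_{10}\geq510,\qquad \tau_{11}\geq592,\qquad \tau_{14}\geq1932.
\end{equation}
His proof takes representations of $\mathrm{PSU}(4,2)$ and $\mathrm{PSU}(3,3)$
and reads the angles within and between orbits from character sums over double
cosets. The values of these sums are reported as results of computation. The
first and third bounds are still listed as records in \cite{TY}, and a computer
search has produced many more configurations in dimension 14 \cite{M}. In
dimension 11, computer searches have reached 593 \cite{N} and then 604
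\cite{BKPZ,CDW}; an algebraic construction with 604 points is reported in
\cite{CDW}.

Here we prove all of \eqref{eq:main} by hand, including the angle sets stated in
\cite{G} for dimensions 10 and 14. The only data needed are a $2\times5$ matrix
over $\F_4$, a vector of length 7 and a recurrence for signs. In dimension 10
the configuration has two parts. The minimum weight of a code controls the
angles inside each part, and duality of the two codes forces every cosine
between the parts to be a multiple of $1/2$. Dimension 11 follows by choosing a
coset. In dimension 14 we take eight Cartesian squares of cross polytopes and
add one root system. The overall shapes of the configurations are Ganzhinov's,
as the comments after the proofs explain; our contribution is their direct
construction and verification. The general theory of \cite{G} is neither used
nor reproved, and no bound is improved.

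Section 2 fixes notation. Section 3 constructs the two codes and the eight cross
polytopes, and Section 4 builds the three configurations from them.

\section{Preliminaries}

For a finite set $\K\subset\R^d$ of unit vectors, the \emph{angle set} is
\[
A(\K)=\{x\cdot y: x,y\in\K,\ x\neq y\}.
\]
We call $\K$ a \emph{kissing configuration} if no element of $A(\K)$ exceeds
$1/2$. The largest size of such a set is $\tau_d$. Expanding $\|x-y\|^2$ shows
that
\begin{equation}\label{eq:cos}
\|x\|^2=\|y\|^2=N\quad\text{and}\quad\|x-y\|^2\geq\delta
\qquad\text{imply}\qquad
\frac{x\cdot y}{N}\leq1-\frac{\delta}{2N}.
\end{equation}
On $\CC^5$ put $\langle x,y\rangle=\sum_jx_j\overline{y_j}$. We identify $\CC^5$
with $\R^{10}$, so that
\[
x\cdot y=\operatorname{Re}\langle x,y\rangle,\qquad
x\cdot(iy)=\operatorname{Im}\langle x,y\rangle.
\]

Let $\omega=e^{2\pi i/3}$ and let $\E=\Z[\omega]$ be the ring of
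\emph{Eisenstein integers}. For $z=m+n\omega$ with $m,n\in\Z$ we have
\begin{equation}\label{eq:eis}
|z|^2=m^2-mn+n^2\in\Z,\qquad
\operatorname{Re}z\in\tfrac12\Z,\qquad
\operatorname{Im}z\in\tfrac{\sqrt3}{2}\Z.
\end{equation}
The quotient $\E/2\E$ is the field $\F_4=\{0,1,\omega,\omega^2\}$. Complex
conjugation and the form $\langle\,,\rangle$ reduce modulo 2, and we keep the
same notation for them over $\F_4$. The \emph{support} of a vector is the set of
positions where it is nonzero, and its \emph{weight} is the size of the support.

\section{Codes and cross polytopes}

\subsection{Two codes of length 5}

Let $C\subset\F_4^5$ be the row space of the matrix
\[
\begin{pmatrix}
1&1&1&1&0\\
0&1&\omega&\omega^2&1
\end{pmatrix},
\]
and let $D=\{y\in\F_4^5:\langle x,y\rangle=0\text{ for all }x\in C\}$. Then
$|C|=16$ and $|D|=64$. Since $1+1+1+1=1+\omega+\omega^2=0$, each row is
orthogonal to itself and to the other row. Hence $C\subset D$.

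\begin{lemma}\label{lem:codes}
All 15 nonzero words of $C$ have weight 4. All nonzero words of $D$ have weight
at least 3, and exactly 30 have weight 3. Some coset of $C$ contains ten of
these 30 words.
\end{lemma}

\begin{proof}
The columns of the matrix represent the five one-dimensional subspaces of
$\F_4^2$. A nonzero linear functional vanishes on exactly one of them, which
proves the first claim. The words of $D$ are the conjugates of the linear
relations among the columns. Any two columns are independent, so there are no
words of weight 1 or 2, and each of the $\binom53=10$ triples of columns has
exactly three nonzero relations. These 30 words lie in the three cosets of $C$
that make up $D\setminus C$, so one coset contains at least ten.
\end{proof}

Let $\Lambda_C\subset\Lambda_D$ be the additive groups of vectors in $\E^5$
whose reductions modulo 2 belong to $C$ and $D$ respectively. By the definition
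of $D$,
\begin{equation}\label{eq:dual}
\langle x,y\rangle\in2\E\qquad\text{for all }x\in\Lambda_C,\ y\in\Lambda_D.
\end{equation}

\begin{lemma}\label{lem:min}
Nonzero vectors of $\Lambda_C$ have squared length at least 4, and nonzero
vectors of $\Lambda_D$ have squared length at least 3.
\end{lemma}

\begin{proof}
By \eqref{eq:eis}, every nonzero coordinate contributes at least 1 to the
squared length. If the vector is nonzero modulo 2, apply
Lemma~\ref{lem:codes}. Otherwise it is twice a nonzero vector of $\E^5$ and has
squared length at least 4.
\end{proof}

\subsection{Eight cross polytopes}

Index the coordinates of $\R^7$ by $0,\ldots,6$ modulo 7, and let
$w_0,\ldots,w_6$ be the successive cyclic shifts of
\[
w_0=(-1,1,1,0,1,0,0).
\]
The support of $w_k$ is $\{k,k+1,k+2,k+4\}$. The support of $w_0$ meets those of
$w_1,w_2,w_3$ in $\{1,2\}$, $\{2,4\}$, $\{0,4\}$ respectively, and each time the
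two products of coordinates are $-1$ and $1$. By cyclic symmetry, any two
different $w_k$ are orthogonal and their supports share exactly two positions.

The eight sign vectors
\[
s=(a,\,b,\,c,\,ab,\,bc,\,abc,\,ac),\qquad a,b,c\in\{\pm1\},
\]
form a group $S$ under coordinatewise multiplication, and they satisfy
$s_{j+3}=s_js_{j+1}$ for all $j$ modulo 7. For $s\in S$ put
\[
B_s=\{\pm sw_0,\ldots,\pm sw_6\},
\]
again multiplying coordinatewise. Sign changes preserve inner products, so $B_s$
is a \emph{cross polytope}: it consists of seven orthogonal vectors, each of
squared length 4, and their negatives.

\begin{lemma}\label{lem:cross}
If $u\in B_s$ and $v\in B_t$ with $s\neq t$, then $u\cdot v\in\{0,\pm2\}$. In
particular, the eight sets $B_s$ are disjoint.
\end{lemma}

\begin{proof}
The number $u\cdot v$ is a sum of two or four terms $\pm1$, so we only have to
exclude $u=\pm v$. In that case $r=st\in S$ is constant on the common support
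$\{k,k+1,k+2,k+4\}$. The constant is $r_{k+4}=r_{k+1}r_{k+2}=1$. Thus three
consecutive entries of $r$ equal 1, and by the recurrence all entries do. This
contradicts $s\neq t$.
\end{proof}

\section{Kissing configurations}

The three propositions of this section together prove \eqref{eq:main}.

\subsection{Configurations in $\R^{10}$ and $\R^{11}$}

A \emph{lift} of a word in $\F_4^5$ is a vector of $\E^5$ obtained by keeping
the zeros and replacing each symbol $\omega^k$ by one of the two complex numbers
$\pm\omega^k$. A word of weight $m$ has $2^m$ lifts. Each has squared length $m$
and reduces to that word modulo 2. Define two sets:
\begin{itemize}
\item $\Phi\subset\Lambda_C$ consists of the $15\cdot16$ lifts of the nonzero
words of $C$ and the $5\cdot6$ vectors whose only nonzero coordinate is of the
form $\pm2\omega^k$;
\item $\Psi\subset\Lambda_D$ consists of the $30\cdot8$ lifts of the words of
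weight 3 in $D$.
\end{itemize}
Thus $\Phi$ has 270 vectors of squared length 4, and $\Psi$ has 240 vectors of
squared length 3.

\begin{proposition}\label{prop:10}
The set
\[
\K_{10}=\frac12\,\Phi\ \cup\ \frac{i}{\sqrt3}\,\Psi
\]
is a kissing configuration of 510 vectors in $\R^{10}$, with angle set
$\{0,\pm\frac16,\pm\frac14,\pm\frac13,\pm\frac12,-1\}$.
\end{proposition}

\begin{proof}
For distinct vectors in the same part, apply Lemma~\ref{lem:min} to the
difference of the corresponding vectors of $\Phi$ or $\Psi$. Then \eqref{eq:cos}
holds with $\delta=N$, so the inner product is at most $1/2$.

For $x\in\Phi$ and $y\in\Psi$, formulas \eqref{eq:dual} and \eqref{eq:eis} give
$\operatorname{Im}\langle x,y\rangle\in\sqrt3\,\Z$, and therefore
\[
\frac x2\cdot\frac{iy}{\sqrt3}
=\frac{\operatorname{Im}\langle x,y\rangle}{2\sqrt3}\in\frac12\Z.
\]
These two unit vectors have different weights, so they are neither equal nor
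opposite. Their inner product is thus $0$ or $\pm1/2$. Hence $\K_{10}$ is a
kissing configuration of size $270+240$.

It remains to find the angle set. By \eqref{eq:dual} and \eqref{eq:eis}, inner
products lie in $\frac14\Z$ within the first part and in $\frac16\Z$ within the
second. Since $\K_{10}=-\K_{10}$, the only one below $-1/2$ is $-1$. So only the
listed values can occur. Pairing $(1,1,1,1,0)\in\Phi$ with the vectors of weight
1 in $\Phi$ gives $0,\pm1/4,\pm1/2$. If $y'$ arises from $y\in\Psi$ by changing
the sign of one nonzero coordinate, pairing $y$ with $\pm y'$ and
$\pm\omega y'$ gives $\pm1/3$ and $\pm1/6$.
\end{proof}

By Lemma~\ref{lem:codes} we can choose ten words of weight 3 in $D$ that lie in
one coset of $C$. Let $\Psi_0\subset\Psi$ be the set of their 80 lifts, and put
$T=\frac{i}{\sqrt3}\Psi_0\subset\K_{10}$.

\begin{proposition}\label{prop:11}
The vectors
\[
(x,0)\quad(x\in\K_{10}\setminus T),\qquad
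\Bigl(\frac{\sqrt3}{2}\,t,\pm\frac12\Bigr)\quad(t\in T),\qquad
(0,\pm1)
\]
form a kissing configuration of $430+160+2=592$ vectors in $\R^{11}$.
\end{proposition}

\begin{proof}
Differences of vectors of $\Psi_0$ lie in $\Lambda_C$. By Lemma~\ref{lem:min}
and \eqref{eq:cos} with $N=3$ and $\delta=4$, distinct vectors of $T$ have inner
product at most $1/3$.

The listed vectors are distinct and have length 1. Two of the second kind have
inner product at most $\frac34\cdot\frac13+\frac14=\frac12$ if their last
coordinates agree, and at most $\frac34-\frac14=\frac12$ otherwise. By
Proposition~\ref{prop:10}, a vector of the first kind has inner product at most
$1/2$ with another of the first kind, and at most $\sqrt3/4$ with one of the
second kind. Finally, the last coordinates show that $(0,\pm1)$ has inner
product at most $1/2$ with every other vector.
\end{proof}

We record where the ingredients come from. These comments are not needed for the
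proofs.
\begin{itemize}
\item The division $510=270+240$, the relative phase $i$, and the passage to
$\R^{11}$ by doubling 80 vectors are taken from \cite[Section 5.4]{G}.
Lemma~\ref{lem:min} and congruence \eqref{eq:dual} replace the character
computations made there.
\item The codes $C$ and $D$ are the shortened and the punctured hexacode.
Passing from a quaternary code to a sublattice of $\E^n$ is the complex form of
Construction A, which turns the hexacode into the Coxeter--Todd lattice
\cite{CS1}, \cite[Chapter 7]{CS}.
\item The lattices $\Lambda_C$ and $\frac{i}{\sqrt3}\Lambda_D$ are known as
$K_{10}'$ and its dual; see \cite{NV}. Their shortest vectors have lengths 2
and 1 and integral inner products with each other. This is why the two sets of
directions fit together.
\end{itemize}

\subsection{A configuration in $\R^{14}$}

In $\R^{14}=\R^7\times\R^7$, with standard basis $e_1,\ldots,e_{14}$, put
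\[
X=\bigcup_{s\in S}B_s\times B_s,\qquad
Y=\{\pm2e_j\pm2e_k:1\leq j<k\leq14\}.
\]

\begin{proposition}\label{prop:14}
The set $\frac{1}{\sqrt8}(X\cup Y)$ is a kissing configuration of 1932 vectors
in $\R^{14}$, with angle set $\{0,\pm\frac14,\pm\frac12,-1\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cross}, $|X|=8\cdot14^2=1568$. Also
$|Y|=4\binom{14}{2}=364$. The two sets are disjoint and all their vectors have
squared length 8. There are four kinds of pairs of distinct vectors.
\begin{enumerate}
\item Both lie in the same $B_s\times B_s$. Each factor contributes $0$ or
$\pm4$, and they do not both contribute 4. The inner product is in
$\{0,\pm4,-8\}$.
\item They lie in $B_s\times B_s$ and $B_t\times B_t$ with $s\neq t$. By
Lemma~\ref{lem:cross} each factor contributes $0$ or $\pm2$. The inner product
is in $\{0,\pm2,\pm4\}$.
\item One lies in $X$ and one in $Y$. A vector of $X$ has eight entries $\pm1$
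and six zeros, so its inner products with the vectors of $Y$ are exactly
$0,\pm2,\pm4$.
\item Both lie in $Y$. The inner product is $-8$ for opposite vectors, and $0$
or $\pm4$ otherwise.
\end{enumerate}
Dividing by 8 gives the stated angle set.
\end{proof}

This construction is related to earlier work as follows.
\begin{itemize}
\item The sets $B_s$ and the coordinate cross polytope of radius 2 partition a
scaled $E_7$ root system. Such a partition is stated without proof in
\cite[Section 5.5]{G}, where it is used to give coordinates for an orbit of 1512
vectors. The angles of that orbit are read from 36 double coset values, and four
more families of vectors are then added. Regrouping these five families as
$X\cup Y$ is what leads to the short check above, and Lemma~\ref{lem:cross}
supplies the partition.
\item The $w_k$ are the rows of the classical circulant weighing matrix of order
7 and weight 4, and $S$ is a binary simplex code written with signs. Pairing
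equally labelled parts of two partitions is a simple case of concatenation
\cite{EZ}, and appears in dimension 12 in \cite{TAY}. Adding the scaled $D_n$
root system, here $Y$, to vectors of weight 8 is also standard \cite{ERS,LS}.
\end{itemize}

Table~\ref{tab} collects the three counts.

\begin{table}[htbp]
\centering
\caption{Sizes of the three kissing configurations.}\label{tab}
\begin{tabular}{r|l|r|c}
\toprule
$d$ & Count & Size & Proposition\\
\midrule
10 & $15\cdot16+5\cdot6+30\cdot8$ & 510 & \ref{prop:10}\\
11 & $510+10\cdot8+2$ & 592 & \ref{prop:11}\\
14 & $8\cdot14^2+4\cdot91$ & 1932 & \ref{prop:14}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
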